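\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\ISR}{\textsc{ISR}}
\newcommand{\SISR}{\textsc{Shortest ISR}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\collapse}{$\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$}

\begin{document}
\title{Tight kernels for reconfiguration on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\sloppy

\begin{abstract}
{\sc Independent Set Reconfiguration} (\ISR) asks whether one independent set of size $k$ can be turned into another by moving one token at a time. \SISR\ asks whether a given number of moves suffices. Lokshtanov, Mouawad, Panolan, Ramanujan, and Saurabh gave a kernel with $\Oh(k^{2d+1})$ vertices for \ISR\ on $d$-degenerate graphs, and asked whether their results extend to shortest sequences. We determine the optimal exponent for both problems and every $d\ge2$. \ISR\ has a kernel with $\Oh(k^{d-1})$ vertices, which is linear for $d=2$, and \SISR\ can be compressed into $\Oh(k^d\log k)$ bits. On graphs excluding $K_{a,b}$ as a subgraph, both problems have a kernel with $\Oh(k^a)$ vertices and $\Oh(k^{2a-1})$ edges. In particular, \SISR\ is fixed-parameter tractable parameterized by $k$ on every biclique-free class. Unless \collapse, none of these exponents can be lowered; in the biclique-free case we prove this whenever $b>(a-1)!$, which includes $K_{2,2}$ and $K_{3,3}$.
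\end{abstract}

\section{Introduction}
Given a graph $G$ on $n$ vertices, consider the graph whose nodes are the independent sets of $G$ of size $k$, with two nodes adjacent when one is obtained from the other by exchanging a single vertex. This graph can have about $n^k$ nodes. Suppose that we only want to know whether two of them are joined by a path, or how far apart they are. How much of $G$ do we need to keep? If $G$ is sparse, most of its vertices are interchangeable, and one may hope to discard, in polynomial time, all but $k^c$ of them. We determine the best possible $c$.

Questions of this kind belong to the reconfiguration framework~\cite{IDHPSUU11}; see~\cite{BMNS22} for a survey of their parameterized complexity. Reachability between independent sets is $\mathsf{PSPACE}$-complete, and it is $\mathsf{W[1]}$-hard parameterized by $k$. Ito et al.~\cite{IKO14} showed it fixed-parameter tractable on $K_{3,b}$-free graphs, where they can also find shortest sequences. Lokshtanov et al.~\cite{LMPRS18} proved tractability of reachability on nowhere-dense classes and on $d$-degenerate graphs. In the latter case they reduce the graph to at most $(2d+1)(2d+1)!(2k-1)^{2d+1}+2k$ vertices. They left two questions open: whether the result extends to $K_{a,a}$-free graphs, and whether shortest sequences can be found.

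Bousquet, Mary, and Parreau~\cite{BMP17} answered the first question with a polynomial kernel. Bousquet, De Meyer, and Pierron~\cite{BDP26} recently reduced its size to $\Oh(k^{3a})$ and asked whether the exponent can be made independent of $a$. Linear kernels are known for planar graphs~\cite{BC25} and graphs of bounded treewidth~\cite{BDP26}. On the second question, Agrawal, Hait, and Mouawad~\cite{AHM22} gave an algorithm for degenerate graphs that takes the length of the sequence as an additional parameter. They list the parameterization by $k$ alone as open on degenerate, nowhere-dense, and biclique-free classes.

\paragraph{Overview of our results.}
We view an independent set as a set of tokens. A {\em jump} moves one token to an empty vertex so that the tokens again form an independent set. We write $\dist_G(I,J)$ for the least number of jumps transforming $I$ into $J$, possibly $\infty$.

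\vspace{8pt}
\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{{\sc Independent Set Reconfiguration (ISR)}}\\
{\bf Input}: & Graph $G$, integer $k\ge 1$, and independent sets $I_s$ and $I_t$ of size $k$\\
{\bf Question}: & Is $\dist_G(I_s,I_t)$ finite?
\end{tabular}

\vspace{8pt}
\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{\SISR}\\
{\bf Input}: & As above, and an integer $\ell$ in binary\\
{\bf Question}: & Is $\dist_G(I_s,I_t)\le \ell$?
\end{tabular}
\vspace{8pt}

The formulation in~\cite{LMPRS18} splits each jump into a removal and an addition, which only doubles all distances. Our results are summarized below. An entry $c$ means that instances can be compressed into $\Oh(k^c\log k)$ bits but, unless \collapse, not into $\Oh(k^{c-\varepsilon})$ bits for any $\varepsilon>0$.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Graph class & \ISR & \SISR\\
\midrule
$d$-degenerate, $d\ge2$ & $d-1$ (Theorems~\ref{thm:deg}, \ref{thm:deg-lb}) & $d$ (Theorems~\ref{thm:short-deg}, \ref{thm:short-lb})\\
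$K_{a,b}$-free, $a\ge2$, $b>(a-1)!$ & $2a-1$ (Theorems~\ref{thm:bic-lb}, \ref{thm:bic}) & $2a-1$ (Theorems~\ref{thm:bic-lb}, \ref{thm:bic})\\
\bottomrule
\end{tabular}
\end{center}

For \ISR\ on $d$-degenerate graphs, the kernel is an induced subgraph with $\Oh(d^4(k+1)^{d-1})$ vertices. Sunflowers with $k$ petals, as used in~\cite{LMPRS18}, need not exist in a graph of this size. We show instead that a token entering a sufficiently dense part of the graph starts a cascade, in which each token that moves makes room for others. A cascade of this type appears in~\cite[Lemma~3.1]{BDP26} for graphs of linear neighborhood complexity. General degenerate graphs do not have that property, and we control the cascade with a rank function.

For \SISR\ on $K_{a,b}$-free graphs, we find an induced subgraph with fewer than $(b+1)(3k)^a+2k$ vertices in which the distance from $I_s$ to $I_t$ is unchanged. This answers the question of~\cite{LMPRS18} on shortest sequences and the three cases just quoted from~\cite{AHM22}. It also lowers the exponent $3a$ of~\cite{BDP26} to $a$. Our lower bounds give a negative answer to~\cite[Question~1.6]{BDP26}, and they show that on degenerate graphs distance is strictly harder to compress than reachability.

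One range is not completely settled. For $4\le a\le b\le (a-1)!$, our bound of $\Oh(k^a)$ vertices is still optimal among kernels that output a subgraph of the input (Theorem~\ref{thm:deg-lb}). For arbitrary compressions, however, we do not prove that the exponent is $2a-1$; Theorems~\ref{thm:deg-lb} and~\ref{thm:bic} place it between $a$ and $2a-1$. The upper end is tied to the Zarankiewicz problem. Any polynomial improvement of the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{a,b}$ would lower the number of edges in our kernel, and whether such an improvement exists is open already for $K_{4,4}$.

\section{Preliminaries}
Graphs are finite and simple, and $[m]=\{1,\ldots,m\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N[W]=\bigcup_{v\in W}N[v]$. Two vertices are {\em twins} if they have the same open neighborhood.

\paragraph{Sparse graph classes.}
A graph is {\em $d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Such a graph on $n$ vertices has at most $dn$ edges and can be greedily colored with $d+1$ colors. A graph is {\em $K_{a,b}$-free} if it has no subgraph, induced or not, isomorphic to $K_{a,b}$. We always take $2\le a\le b$. Every degenerate or nowhere-dense class is $K_{a,a}$-free for some $a$ (see~\cite{LMPRS18}).

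\begin{proposition}[\cite{KST54}]\label{prop:kst}
For fixed $a$ and $b$, a $K_{a,b}$-free graph on $n$ vertices has $\Oh(n^{2-1/a})$ edges.
\end{proposition}

\paragraph{Parameterized complexity.}
The parameter is always $k$. A {\em compression} is a polynomial-time algorithm that maps each instance to an equivalent instance of some fixed problem, of size bounded in terms of $k$. It is a {\em kernel} if the output is an instance of the same problem on a graph of the same class. In all lower bounds, $d$, $a$, and $b$ are constants. We use the following criterion of Dell and van Melkebeek, in the form given by Dell and Marx. Cygan et al.~\cite{CGH13} applied this method to other problems on degenerate graphs.

\begin{proposition}[\cite{DM12,DvM14}]\label{prop:comp}
Let $L$ be $\mathsf{NP}$-hard and $c\ge1$. Suppose that a polynomial-time algorithm maps any $T$ instances of $L$, each of size at most $\nu$, to one instance of $\Pi$ with parameter $k\le T^{1/c+o(1)}\nu^{\Oh(1)}$, which is a yes-instance if and only if one of the $T$ instances is. Then, unless \collapse, $\Pi$ has no compression into $\Oh(k^{c-\varepsilon})$ bits for any $\varepsilon>0$.
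\end{proposition}

Lower bounds for \ISR\ carry over to \SISR\ by taking $\ell=2^{|V(G)|}$.

\paragraph{Reconfiguration.}
Following~\cite{LMPRS18}, a vertex $v\notin I_s\cup I_t$ is {\em irrelevant} if deleting it does not change whether $\dist(I_s,I_t)$ is finite. It is {\em strongly irrelevant} if deleting it does not change $\dist(I_s,I_t)$. Any two $k$-subsets of an independent set can be transformed into each other inside that set. We also need the following observation.

\begin{proposition}\label{prop:park}
Let $I$ and $R$ be disjoint independent sets of size $k$ such that every vertex of $R$ has at most one neighbor in $I$. Then $I$ can be transformed into $R$ by $k$ jumps in $G[I\cup R]$.
\end{proposition}

\begin{proof}
Fill the vertices of $R$ one by one. To fill $w$, use the token on its neighbor in $I$ if there still is one, and otherwise any token left in $I$.
\qed
\end{proof}

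\section{Independent set reconfiguration}

\subsection{Graphs of bounded degeneracy}\label{sec:deg}
Let $G$ be $d$-degenerate, $d\ge2$, and put $\tau=4d(2d+1)$. A vertex is {\em heavy} if its degree exceeds $\tau$, and {\em light} otherwise. Let $L_1$ be the set of light vertices with at most $d-1$ heavy neighbors. Let $L_2$ be the set of vertices with exactly $d$ neighbors, all of them heavy. The vertices of $L_2$ are light, so $L_2$ is independent. We first show that it suffices to bound $|L_1|$ and $|L_2|$, and then find an irrelevant vertex whenever one of these sets is large.

\begin{proposition}\label{prop:count}
$|V(G)|\le(4d+2)|L_1|+2|L_2|$.
\end{proposition}

\begin{proof}
Let $n=|V(G)|$, let $H$ be the set of heavy vertices, and let $L_3$ be the set of light vertices outside $L_1\cup L_2$. We have $|H|\le 2dn/\tau=n/(4d+2)$. Let each edge with a light end distribute one unit equally among its light ends. A vertex of $L_2$ receives $d$, and a vertex of $L_3$ receives at least $d+\frac12$. Hence
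\[
d|L_2|+(d+\tfrac12)|L_3|\le dn=d(|H|+|L_1|+|L_2|+|L_3|),
\]
that is, $|L_3|\le 2d(|H|+|L_1|)$. It follows that $n\le(2d+1)(|H|+|L_1|)+|L_2|\le n/2+(2d+1)|L_1|+|L_2|$.
\qed
\end{proof}

A token can jump to an empty vertex $v$ as soon as $v$ has at most {\em one} occupied neighbor. This slack is why sets of size $r+1$ cost only a factor $k^r$ in the next lemma. The same saving occurs in F\"uredi's threshold version of Bollob\'as's theorem~\cite{F84}, and the proof uses linear algebra in the manner of representative families~\cite{M09}. Part~(2) will drive the cascade.

\begin{lemma}\label{lem:dense}
Let $r\ge0$ and $C\ge1$ be integers, and let $(A_v)_{v\in P}$ be a family of sets of size $r+1$, not necessarily distinct, with $|P|>C(k+1)^r+k$. In polynomial time we can find $Q\subseteq P$ with $|Q|>k$ such that the sets $Q(I)=\{v\in Q: |A_v\cap I|\le1\}$ have the following properties for every set $I$ of size at most $k$.
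\begin{itemize}
\item[(1)] If $Q(I)\ne\emptyset$, then $|Q(I)|\ge C$.
\item[(2)] Suppose that $r\ge1$, that $I=I^0\supseteq I^1\supseteq\dots\supseteq I^p\supseteq I'$, and that for each $i\in[p]$ some $v_i\in Q$ has $A_{v_i}\cap I^{i-1}\neq\emptyset$ and $A_{v_i}\cap I^i=\emptyset$. Then $|Q(I')|\ge Cp$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify the elements of the ground set with $1,2,\ldots$. To a set $S=\{u_1<\dots<u_r\}$ assign the vector
\[
w_S=(u_1^{e_1}\cdots u_r^{e_r})_{0\le e_1,\ldots,e_r\le k}\in\mathbb{Q}^{(k+1)^r},
\]
where $w_\emptyset=(1)$ if $r=0$. If $|J|\le k$, then $\prod_{j=1}^r\prod_{u\in J}(u_j-u)$ has degree at most $k$ in each $u_j$. It therefore equals $\lambda_J(w_S)$ for a linear functional $\lambda_J$, and $\lambda_J(w_S)\ne0$ if and only if $S\cap J=\emptyset$.

For $Q\subseteq P$, let $W(Q)$ be the span of the vectors $w_S$ with $|S|=r$ and $S\subseteq A_v$ for some $v\in Q$. The function $\rho(Q)=\dim W(Q)$ is submodular. It can be evaluated in polynomial time, since $(k+1)^r\le|P|$. By submodular function minimization~\cite{GLS81}, we find in polynomial time a set $Q$ maximizing $|Q|-C\rho(Q)$. Comparing $Q$ with $P$ gives $|Q|\ge|P|-C(k+1)^r>k$. Comparing $Q$ with $Q\setminus Q(J)$ gives
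\begin{equation}\label{eq:rank}
|Q(J)|\ge C\cdot\dim\bigl(W(Q)/W(Q\setminus Q(J))\bigr).
\end{equation}
If $v\in Q\setminus Q(J)$, then every $r$-subset of $A_v$ meets $J$. Hence $\lambda_{J'}$ vanishes on $W(Q\setminus Q(J))$ whenever $J\subseteq J'$ and $|J'|\le k$.

For (1), take $v\in Q(I)$ and an $r$-subset $S$ of $A_v$ disjoint from $I$. Then $\lambda_I(w_S)\ne0$, so the quotient in~\eqref{eq:rank} is nonzero for $J=I$.

For (2), choose an $r$-subset $S_i$ of $A_{v_i}$ that meets $I^{i-1}$. The functional $\lambda_{I^i}$ is nonzero on $w_{S_i}$. It vanishes on $W(Q\setminus Q(I'))$, and also on $w_{S_j}$ for $j>i$, because $S_j$ meets $I^{j-1}\subseteq I^i$. Thus $w_{S_1},\ldots,w_{S_p}$ are linearly independent modulo $W(Q\setminus Q(I'))$, and~\eqref{eq:rank} with $J=I'$ gives the claim.
\qed
\end{proof}

As in~\cite{IKO14}, the next two proofs look at the first and the last time that a sequence visits a given set of vertices.

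\begin{lemma}\label{lem:L1}
Let $C=(\tau+2)k+1$. If $|L_1\setminus(I_s\cup I_t)|>(d+1)(C(k+1)^{d-2}+k)$, then we can find an irrelevant vertex in polynomial time.
\end{lemma}

\begin{proof}
A greedy coloring yields an independent set $P\subseteq L_1\setminus(I_s\cup I_t)$ with $|P|>C(k+1)^{d-2}+k$. For $v\in P$, let $A_v$ be the set of heavy neighbors of $v$, padded to size $d-1$ with dummy elements that are not vertices. Apply Lemma~\ref{lem:dense} with $r=d-2$ and pick any $v\in Q$. We claim that $v$ is irrelevant.

Take a sequence from $I_s$ to $I_t$ that uses $v$, and let $I$ be the set just before $v$ is first occupied. Then $v$ has at most one neighbor in $I$, so $v\in Q(I)$ and $|Q(I)|\ge C$. Remove from $Q(I)$ the vertex $v$ and the closed neighborhoods of all light vertices of $I$. This removes at most $(\tau+1)k+1$ vertices, so at least $k$ remain. Each remaining vertex $w$ lies outside $I$. Its neighbors in $I$ are heavy and hence belong to $A_w$, so there is at most one. By Proposition~\ref{prop:park}, $I$ reaches a $k$-subset of $P\setminus\{v\}$ in $G-v$, and hence so does $I_s$. By symmetry the same holds for $I_t$. Since $P$ is independent, $I_s$ reaches $I_t$ in $G-v$.
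\qed
\end{proof}

\begin{lemma}\label{lem:L2}
Let $C=2d+1$. If $|L_2\setminus(I_s\cup I_t)|>C(k+1)^{d-1}+k$, then we can find an irrelevant vertex in polynomial time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dense} with $P=L_2\setminus(I_s\cup I_t)$, $A_v=N(v)$, and $r=d-1\ge 1$. Pick any $v\in Q$ and let $Q^*=Q\setminus\{v\}$, an independent set of size at least $k$. We claim that $v$ is irrelevant.

Take a sequence from $I_s$ to $I_t$ that uses $v$, and let $I$ be the set just before a token first enters $Q$. Then $I\cap Q=\emptyset$ and $Q(I)\ne\emptyset$. As in the previous proof, it suffices to transform $I$ into a subset of $Q^*$ in $G-v$.

We move the tokens to $Q^*$ one at a time. Let $I'\subseteq I$ hold the tokens that have not moved yet. If no vertex of $Q^*$ has a neighbor in $I'$, then all of these tokens jump to empty vertices of $Q^*$ and we are done. Otherwise, choose $z\in Q^*$ for which $\mu=|N(z)\cap I'|$ is positive and as small as possible. The vertex $z$ is empty, since it has an occupied neighbor.
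\begin{itemize}
\item If $\mu=1$, the token adjacent to $z$ jumps to $z$. We call this jump {\em tight}.
\item If $\mu\ge2$ and some empty vertex of $Q^*$ has no neighbor in $I'$, a token adjacent to $z$ jumps to that vertex. We call this jump {\em loose}.
\end{itemize}

Suppose that the process gets stuck after $m$ jumps, $p$ of them tight. We always have $\mu\le d$, and a loose jump decreases $\mu$, so at most $d-1$ consecutive jumps are loose. Hence $m\le p+(p+1)(d-1)$. As neither rule applies, every vertex of $Q^*$ with at most one neighbor in $I'$ is occupied. Allowing for $v$, we obtain
\[
|Q(I')|\le m+1\le d(p+1)\le 2d\max(p,1).
\]
On the other hand, $Q(I')\supseteq Q(I)$ is nonempty, so $|Q(I')|\ge C$ by Lemma~\ref{lem:dense}(1). Let $v_i$ be the destination of the $i$th tight jump, and let $I^i$ be the set $I'$ just after that jump. These satisfy the hypothesis of Lemma~\ref{lem:dense}(2), so $|Q(I')|\ge Cp$. Thus $|Q(I')|\ge(2d+1)\max(p,1)$, a contradiction.
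\qed
\end{proof}

\begin{theorem}\label{thm:deg}
For $d\ge2$, \ISR\ on $d$-degenerate graphs has a kernel with $\Oh(d^4(k+1)^{d-1})$ vertices. The kernel is an induced subgraph of the input, and the running time is polynomial even if $d$ is part of the input.
\end{theorem}

\begin{proof}
Delete irrelevant vertices, recomputing $L_1$ and $L_2$ each time, until neither Lemma~\ref{lem:L1} nor Lemma~\ref{lem:L2} applies. Then $|L_1|=\Oh(d^3(k+1)^{d-1})$ and $|L_2|=\Oh(d(k+1)^{d-1})$. Proposition~\ref{prop:count} gives the bound.
\qed
\end{proof}

\subsection{Lower bounds}
Our hard instances consist of large lookup tables and a small control gadget. A token can enter a table only at the address that the gadget currently holds, and an error-detecting code prevents it from starting a cascade. We make the gadget sparse by Poljak's double subdivision~\cite{P74}, which we need in the following form.

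\begin{lemma}\label{lem:sub}
Let $(G,I_s,I_t,k)$ be an instance of \ISR\ and $F\subseteq E(G)$. Let $G'$ be obtained by replacing each $uv\in F$ with a path $u,x_{uv},x_{vu},v$. Then in polynomial time we can compute an equivalent instance $(G',I_s',I_t',k+|F|)$.
\end{lemma}

\begin{proof}
An {\em extension} of an independent set $I$ of $G$ is an independent set of $G'$ obtained by adding one of $x_{uv},x_{vu}$ for each $uv\in F$. Extensions exist, and any two extensions of $I$ reach each other, because the choice is free on edges disjoint from $I$ and forced on the others. Let $I_s'$ and $I_t'$ be extensions of $I_s$ and $I_t$.

Consider a jump from $u$ to $v$ in $G$, starting at $I$. Pass to an extension of $I$ that contains $x_{wv}$ for all $vw\in F$ with $w\ne u$. If $uv\notin F$, jump from $u$ to $v$. If $uv\in F$, jump from $x_{vu}$ to $v$ and then from $u$ to $x_{uv}$. In both cases we reach an extension of the new set.

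For the converse, order $V(G)$ linearly. For an independent set $K$ of $G'$, let $\pi(K)$ consist of the vertices of $K\cap V(G)$ that have no smaller $G$-neighbor in $K$. This set is independent in $G$. Each other vertex of $K\cap V(G)$ is the larger end of an edge of $F$ whose two subdivision vertices lie outside $K$. Hence $|\pi(K)|\ge|K|-|F|$.

Let $K_1,K_2$ be consecutive sets of a sequence from $I'_s$ to $I'_t$, let $K_0=K_1\cap K_2$, and let $J_i$ be any $k$-subset of $\pi(K_i)$. Since $\pi(K_i)\cap K_0\subseteq\pi(K_0)$, at most one vertex of $J_i$ lies outside $\pi(K_0)$. If $|\pi(K_0)|=k-1$, then $J_1$ and $J_2$ are at most one jump apart. Otherwise each is at most one jump from a $k$-subset of the independent set $\pi(K_0)$. So $J_1$ reaches $J_2$ in $G$. As $\pi(I_s')=I_s$ and $\pi(I_t')=I_t$, the lemma follows.
\qed
\end{proof}

Fix $D\ge2$ and $h\in\{1,2\}$. Let $q$ be a power of two, and write the elements of $\F_q$ as strings of $\log q$ bits. A {\em code} is a subset of $\F_q^D$ in which any two words differ in at least two positions.

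\begin{definition}
A {\em table} with codes $Z_1,\ldots,Z_h$ is a graph of the following form. It has a {\em port} $(j,c,x)$ for all $j\in[h]$, $c\in[D]$, and $x\in\F_q$. For $j\in[h]$ and $\alpha\in Z_j$ it has a {\em slot} $(j,\alpha)$, adjacent to the $D$ ports $(j,c,\alpha_c)$. Any further edge joins a slot $(1,\alpha)$ to a slot $(2,\alpha')$. An {\em address} is a tuple $(\alpha^1,\ldots,\alpha^h)$ of words in $\F_q^D$. It is {\em open} in the table if the slots $(j,\alpha^j)$ all exist and are pairwise non-adjacent.
\end{definition}

\begin{lemma}\label{lem:sim}
Let $C_1,\ldots,C_M$ be clauses with at most three literals over variables $z_1,\ldots,z_\nu$, and let $\Tab_1,\ldots,\Tab_M$ be tables. Let $\Gamma$ be a 3-CNF formula of size $\gamma$ over the bits of an address and some auxiliary variables. Call an address {\em valid} if it can be extended to a satisfying assignment of $\Gamma$. In polynomial time we can construct an instance $(G,I_s,I_t,k)$ of \ISR\ with $k=\Oh((\nu+\gamma+Mq)\log^2q)$ such that:
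\begin{itemize}
\item[(1)] It is a yes-instance if and only if there are a valid address and an assignment to $z_1,\ldots,z_\nu$ such that, for each $i\in[M]$, the clause $C_i$ is satisfied or the address is open in $\Tab_i$.
\item[(2)] The tables are disjoint subgraphs of $G$, and every $4$-cycle of $G$ lies in one of them. If $h=1$, then $G$ is $D$-degenerate.
\end{itemize}
\end{lemma}

\begin{proof}
{\em The formula.} We first build a CNF formula $\Phi$. Its {\em data variables} are $z_1,\ldots,z_\nu$, the bits of an address $(\alpha^1,\ldots,\alpha^h)$, and the auxiliary variables of $\Gamma$. It also has a copy of each data variable, variables $g_1,\ldots,g_{M+1}$, and a variable $y_{i,j,c,x}$ for each port $(j,c,x)$ of each $\Tab_i$. The variables $y_{i,j,D,x}$, and the corresponding ports, are called {\em guards}. The clauses express the following conditions.
\begin{itemize}
\item[(a)] $g_{i+1}\Rightarrow g_i$, for $i\in[M]$.
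\item[(b)] If $g_1\wedge\neg g_{M+1}$, then $\Gamma$ holds and each data variable equals its copy.
\item[(c)] $y_{i,j,c,x}\Rightarrow(\alpha^j_c=x)$, for all $i,j,x$ and all $c<D$.
\item[(d)] $g_i\wedge\neg g_{i+1}\wedge\neg C_i\wedge(\alpha^j_D=x)\Rightarrow y_{i,j,D,x}$, for all $i,j,x$.
\end{itemize}
Conditions (a)--(c) take $\Oh(\nu+\gamma+Mq\log q)$ clauses of length at most five. Condition (d) takes $hMq$ clauses of length at most $\log q+6$. We discard tautological clauses. Note that guards occur only positively.

{\em The graph.} We build a graph $G_0$, using the usual encoding of satisfiability by independent sets. Each guard $u$ gets a vertex $u^0$. Each other variable $u$ gets an edge $u^0u^1$. Each clause gets a clique with one vertex per literal; the vertex for a literal $u$ is adjacent to $u^0$, and the vertex for $\neg u$ is adjacent to $u^1$. Finally we add the tables, identifying the port $(j,c,x)$ of $\Tab_i$ with $y^0_{i,j,c,x}$.

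An independent set defines an assignment in which $u$ is true if and only if $u^0$ is empty. We call the set {\em regular} if
\begin{itemize}
\item[(R1)] each edge $u^0u^1$ and each clause clique holds exactly one token,
\item[(R2)] at most one slot of each code of each table is occupied, and
\item[(R3)] each empty guard port is adjacent to an occupied slot.
\end{itemize}
By (R1), the assignment of a regular set satisfies $\Phi$. By (c), for fixed $i$, $j$, and $c<D$, at most one of the ports $(j,c,x)$ of $\Tab_i$ is then empty. We refer to this fact as $(*)$.

The all-false assignment satisfies $\Phi$, and so does the assignment in which exactly $g_1,\ldots,g_{M+1}$ are true. Let $I_s$ and $I_t$ be regular sets with no occupied slots that define these two assignments. Each has one token per variable and one per clause.

{\em Jumps preserve regularity.} Consider a jump from a regular set to a vertex $w$. If $w$ lies in an edge $u^0u^1$ or in a clause clique, then by (R1) the token comes from the same edge or clique. If $w$ is a guard port, then by (R3) the token comes from the adjacent slot, whose only guard port is $w$. In both cases the new set is regular.

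Now let $w$ be a slot. Suppose that its guard port is empty before the jump. By (R3), some other slot $w'$ with the same guard port is occupied. The words of $w$ and $w'$ agree in position $D$, so they differ in two positions $c<D$. In both of these the port of $w'$ is empty, so by $(*)$ the port of $w$ is occupied. Then $w$ has two occupied neighbors, and the jump is impossible.

Hence the token comes from the guard port of $w$, and the other ports of $w$ are empty. If another slot of the same code were occupied, then by $(*)$ its word would agree with that of $w$ in all positions $c<D$, which is impossible in a code. So the new set is regular. In every case, the jump changes the value of at most one variable.

{\em Proof of (1) for $G_0$.} Suppose that $I_s$ reaches $I_t$. By (a), at any time the true variables among the $g_i$ are $g_1,\ldots,g_\sigma$ for some $\sigma$, which we call the {\em stage}. The stage goes from $0$ to $M+1$ and changes by at most one per jump. Hence there is a time interval during which the stage stays in $[M]$ and takes every value in $[M]$.

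By (b), no data variable changes during this interval, since it would then differ from its copy. The data variables thus give a fixed valid address and a fixed assignment to $z_1,\ldots,z_\nu$. Suppose that this assignment falsifies $C_i$, and consider a moment at stage $i$. For each $j$, the guard port $(j,D,\alpha^j_D)$ of $\Tab_i$ is empty by (d), so it is adjacent to an occupied slot by (R3). All ports of this slot are empty, so by (c) the slot is $(j,\alpha^j)$. These $h$ slots are occupied simultaneously, so the address is open in $\Tab_i$.

Conversely, suppose that an address and an assignment as in (1) exist. Starting from the all-false assignment, change the variables one at a time as follows.
\begin{itemize}
\item Set the data variables and their copies to the address, the assignment, and auxiliary values satisfying $\Gamma$.
\item Make $y_{i,j,c,\alpha^j_c}$ true for all $i$, $j$, and $c<D$.
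\item For each $\Tab_i$ in which the address is open and each $j$, make $y_{i,j,D,\alpha^j_D}$ true by a jump from this guard port to the slot $(j,\alpha^j)$.
\item Make $g_1,\ldots,g_{M+1}$ true, in this order.
\item Undo the first three steps in reverse order.
\end{itemize}
Every assignment along the way satisfies $\Phi$. If two assignments differ in one variable and both satisfy a non-tautological clause, then some literal of that clause is true in both. Before each change we move every clause token to such a literal, and the change is then a legal jump. At the end we move the clause tokens to their positions in $I_t$.

{\em Sparsification.} Let $F$ be the set of edges of $G_0$ that are not incident to a slot, and let $G$ be obtained by Lemma~\ref{lem:sub}. This preserves (1), and $|F|=\Oh((\nu+\gamma+Mq)\log^2q)$ gives the bound on $k$. No subdivision vertex lies on a $4$-cycle, because $G_0$ is simple. Every edge of $G$ not incident to a subdivision vertex belongs to a table. If $h=1$, then slots have degree $D$, subdivision vertices have degree $2$, and the remaining vertices form an independent set. This proves (2).
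\qed
\end{proof}

In the next two proofs we compose $T$ instances of {\sc 3-Sat} on the variables $z_1,\ldots,z_\nu$, and $C_1,\ldots,C_M$ are all the $M=\Oh(\nu^3)$ clauses with at most three literals. We repeat instances as needed to fill an index set of size at least $T$. Since $K_{a,b}$ is connected and each of its edges lies on a $4$-cycle, the graph in Lemma~\ref{lem:sim} is $K_{a,b}$-free whenever the tables are.

\begin{theorem}\label{thm:deg-lb}
Let $d\ge2$ and $\varepsilon>0$. Unless \collapse, \ISR\ on $d$-degenerate graphs has no compression into $\Oh(k^{d-1-\varepsilon})$ bits. For $d\ge3$, this holds even if the graphs are also $K_{d-1,d-1}$-free. Consequently, under the same assumption and for all $2\le a\le b$, \ISR\ on $K_{a,b}$-free graphs has no kernel that outputs a subgraph of the input with $\Oh(k^{a-\varepsilon})$ vertices.
\end{theorem}

\begin{proof}
Let $h=1$ and $D=d$, and let $q\ge2$ be the least power of two with $q^{d-1}\ge T$. The set $Z=\{\alpha\in\F_q^d:\sum_c\alpha_c=0\}$ is a code of size $q^{d-1}$. Index the instances as $\varphi_\alpha$, $\alpha\in Z$. Let $\Gamma$ be a formula of size $\Oh(\log q)$ whose valid addresses are the words of $Z$. Let $\Tab_i$ be the table with code $\{\alpha\in Z: C_i\notin\varphi_\alpha\}$.

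A valid address $\alpha$ is open in $\Tab_i$ exactly when $C_i\notin\varphi_\alpha$. Lemma~\ref{lem:sim} therefore gives a yes-instance if and only if some $\varphi_\alpha$ is satisfiable, with $k\le T^{1/(d-1)+o(1)}\nu^{\Oh(1)}$. The graph is $d$-degenerate. Each table is bipartite between slots and ports, and two slots have at most $d-2$ common neighbors, so for $d\ge3$ the graph is $K_{d-1,d-1}$-free. Proposition~\ref{prop:comp} applies.

For the last claim take $d=a+1$. A subgraph of a $d$-degenerate graph with $\Oh(k^{a-\varepsilon})$ vertices can be encoded in $\Oh(k^{a-\varepsilon}\log k)$ bits.
\qed
\end{proof}

On $K_{a,b}$-free graphs we can store much more information, in the edges between slots. For this we use the projective norm graphs of Alon, R\'onyai, and Szab\'o. Let $K=\F_{q^{a-1}}$, and let $\Nm\colon K\to\F_q$ be the norm map $\Nm(A)=A^{1+q+\dots+q^{a-2}}$. The graph $H_{q,a}$ has vertex set $K\times\F_q^*$, and distinct vertices $(A,x)$ and $(B,y)$ are adjacent if $\Nm(A+B)=xy$.

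\begin{proposition}[\cite{ARS99}]\label{prop:norm}
For every prime power $q$ and every $a\ge2$, the graph $H_{q,a}$ is $K_{a,(a-1)!+1}$-free.
\end{proposition}

For $a=2$ this is immediate: if $(A,x)\ne(A',x')$, the equations $A+B=xy$ and $A'+B=x'y$ have at most one solution $(B,y)$.

\begin{theorem}\label{thm:bic-lb}
Let $a\ge2$, $b>(a-1)!$, and $\varepsilon>0$. Unless \collapse, \ISR\ on $K_{a,b}$-free graphs has no compression into $\Oh(k^{2a-1-\varepsilon})$ bits, and no kernel with $\Oh(k^{a-\varepsilon})$ vertices.
\end{theorem}

\begin{proof}
Let $h=2$ and $D=2a+2$, and let $q>D\cdot4^{2a+1}$ be a power of two. Let $K_1$ be an additive subgroup of $K$ of index two, and let $K_2=K\setminus K_1$. Then $A+B\ne0$ whenever $A\in K_1$ and $B\in K_2$.

For $j\in\{1,2\}$ we choose distinct {\em anchors} $B_{j,1},\ldots,B_{j,D}\in K_{3-j}$, and give each $(A,x)\in K_j\times\F_q^*$ the word
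\[
\bigl(\Nm(A+B_{j,c})/x\bigr)_{c\in[D]}.
\]
We claim that the anchors can be chosen so that the words of any two distinct pairs $(A,x),(A',x')\in K_j\times\F_q^*$ differ in at least two positions. If $A=A'$, the words differ everywhere. If $A\ne A'$, they agree at an anchor $B$ exactly when $\Nm((A+B)/(A'+B))=x/x'$. The map $B\mapsto(A+B)/(A'+B)$ is injective, and each nonzero value of the norm is taken $(|K|-1)/(q-1)\le2|K|/q$ times. So agreement occurs for at most a $4/q$ fraction of the elements $B\in K_{3-j}$. For random distinct anchors, the probability that some two words agree in $D-1$ positions is thus at most $q^{2a}D(4/q)^{D-1}<1$. This proves the claim, and exhaustive search finds suitable anchors in time $q^{\Oh(1)}$.

Let $Z_j$ be the code formed by the words of those $(A,x)\in K_j\times\F_q^*$ for which $A$ is not an anchor. Identify each slot with its pair $(A,x)$, and each port $(j,c,y)$ with $y\ne0$ with the pair $(B_{j,c},y)$. These are distinct vertices of $H_{q,a}$, and each edge between a slot and a port is an edge of $H_{q,a}$. The ports $(j,c,0)$ have no adjacent slots. Let $E$ be the set of edges of $H_{q,a}$ between the slots of $Z_1$ and those of $Z_2$. Then $|E|=(|K|/2-D)^2(q-1)=\Theta(q^{2a-1})$, so we can ensure $|E|\ge T$ with $q=\Oh(T^{1/(2a-1)})$.

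Index the instances as $\varphi_e$, $e\in E$. Let $\Tab_i$ be the table with codes $Z_1,Z_2$ whose edges between slots are $\{e\in E:C_i\in\varphi_e\}$. Apart from isolated vertices it is a subgraph of $H_{q,a}$, so it is $K_{a,b}$-free.

We want the valid addresses to be the pairs of words of the two ends of an edge of $E$. Given these ends $(A,x)$ and $(B,y)$ as auxiliary inputs, the condition is checked by a circuit of size $(\log q)^{\Oh(1)}$ performing arithmetic in $K$. Introducing a variable for each gate turns this circuit into a formula $\Gamma$.

The address of $e$ is open in $\Tab_i$ exactly when $C_i\notin\varphi_e$. Lemma~\ref{lem:sim} thus yields a $K_{a,b}$-free instance with $k\le T^{1/(2a-1)+o(1)}\nu^{\Oh(1)}$ that is a yes-instance if and only if some $\varphi_e$ is satisfiable. Proposition~\ref{prop:comp} gives the first claim. By Proposition~\ref{prop:kst}, a kernel with $\Oh(k^{a-\varepsilon})$ vertices would have $\Oh(k^{(a-\varepsilon)(2-1/a)})$ edges, contradicting the first claim.
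\qed
\end{proof}

\section{Shortest independent set reconfiguration}

\subsection{Graphs excluding $K_{a,b}$ as a subgraph}
The sunflower rule of~\cite{LMPRS18} replaces a token on a deleted vertex by a token that repeatedly moves out of the way of the others, and this can lengthen the sequence. We show that in a shortest sequence a token stays on such a vertex only briefly, so a single substitute suffices. We use the following relaxation of a sunflower.

\begin{definition}
A nonempty set $P\subseteq V(G)\setminus(I_s\cup I_t)$ is {\em spread} if every vertex $u$ of $G$ either is adjacent to all of $P$ or satisfies $|N[u]\cap P|<|P|/(3k)$.
\end{definition}

\begin{lemma}\label{lem:spread}
Every vertex $v$ of a spread set $P$ is strongly irrelevant.
\end{lemma}

\begin{proof}
If $W$ is a set of at most $3k$ vertices, none of which is adjacent to all of $P$, then $P\not\subseteq N[W]$. No vertex of $P$, and no vertex of an independent set containing $v$, is adjacent to all of $P$.

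If $I_s$ does not reach $I_t$, there is nothing to prove. Otherwise, among the shortest sequences $I_0,I_1,\ldots$ from $I_s$ to $I_t$, take one with the fewest sets containing $v$. Suppose that $v$ is used, and let $I_p,\ldots,I_r$ be a maximal run of sets containing $v$.

Assume that $r-p>2k$. For $j=1,\ldots,k$ choose $w_j\in P\setminus N[I_p\cup I_r\cup\{w_1,\ldots,w_{j-1}\}]$. The set $\{w_1,\ldots,w_k\}$ is independent and disjoint from $N[I_p\cup I_r]$. By Proposition~\ref{prop:park} it is within $k$ jumps of both $I_p$ and $I_r$. So $\dist_G(I_p,I_r)\le2k<r-p$, a contradiction.

Hence $r-p\le2k$, and $W=I_p\cup\dots\cup I_r$ has at most $3k$ vertices. Choose $w\in P\setminus N[W]$ and replace $v$ by $w$ in each of $I_p,\ldots,I_r$. The new sets are independent. Both $I_{p-1}$ and the new $I_p$ contain $I_p\setminus\{v\}$, so they are at most one jump apart, and the same holds at the other end of the run. The new sequence is no longer than the old one and has fewer sets containing $v$, a contradiction.
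\qed
\end{proof}

We find spread sets by passing repeatedly to common neighborhoods, an idea that underlies the kernels of~\cite{BDP26,BMP17,PRS12} as well.

\begin{lemma}\label{lem:find}
Let $P_0\subseteq V(G)\setminus(I_s\cup I_t)$, and let $a',b'\ge1$. Suppose that any $a'$ distinct vertices of $G$ have fewer than $b'$ common neighbors in $P_0$. If $|P_0|\ge(b'+1)(3k)^{a'}$, then we can find a spread subset of $P_0$ in polynomial time.
\end{lemma}

\begin{proof}
If $P_{j-1}$ is not spread, choose a vertex $u_j$ that is not adjacent to all of $P_{j-1}$ and has $|N[u_j]\cap P_{j-1}|\ge|P_{j-1}|/(3k)$. Put $P_j=N(u_j)\cap P_{j-1}$. The vertices $u_1,\ldots,u_j$ are distinct, because the earlier ones are adjacent to all of $P_{j-1}$. From $|P_j|\ge|P_{j-1}|/(3k)-1$ we get $|P_j|>|P_0|/(3k)^j-\frac32$, and so $|P_j|\ge b'$ for all $j\le a'$. If the process reached $j=a'$, then $u_1,\ldots,u_{a'}$ would have $b'$ common neighbors in $P_0$. It therefore stops earlier, at a spread set.
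\qed
\end{proof}

\begin{theorem}\label{thm:bic}
Given an instance with a $K_{a,b}$-free graph $G$, we can find in polynomial time an induced subgraph $G'$ containing $I_s\cup I_t$ such that
\[
|V(G')|<(b+1)(3k)^a+2k\qquad\text{and}\qquad\dist_{G'}(I_s,I_t)=\dist_G(I_s,I_t).
\]
For fixed $a$ and $b$, both \ISR\ and \SISR\ thus have kernels with $\Oh(k^a)$ vertices and $\Oh(k^{2a-1})$ edges. A shortest sequence can be found in time $2^{\Oh(k(a\log(3k)+\log b))}+|V(G)|^{\Oh(1)}$.
\end{theorem}

\begin{proof}
While the graph is too large, apply Lemma~\ref{lem:find} with $P_0=V(G)\setminus(I_s\cup I_t)$ and $(a',b')=(a,b)$, and delete one vertex of the resulting spread set. By Lemma~\ref{lem:spread} the distance is preserved. Proposition~\ref{prop:kst} bounds the number of edges. A finite distance is at most $|V(G')|^k$, so we may cap $\ell$ at this value, which takes $\Oh(k\log k)$ bits for fixed $a$ and $b$. Breadth-first search over the $k$-subsets of $V(G')$ finds a shortest sequence.
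\qed
\end{proof}

\subsection{Graphs of bounded degeneracy}
A $d$-degenerate graph is $K_{d+1,d+1}$-free, so Theorem~\ref{thm:bic} leaves $\Oh(k^{d+1})$ vertices. One factor $k$ in this bound is due to twins, which can be stored by their multiplicities.

\begin{theorem}\label{thm:short-deg}
For fixed $d\ge2$, \SISR\ on $d$-degenerate graphs has a kernel with $\Oh(k^d)$ twin classes, each of size at most $5k$. Hence it has a compression into $\Oh(k^d\log k)$ bits.
\end{theorem}

\begin{proof}
We delete a vertex of a spread set as long as one of the following two rules finds such a set. First, if a twin class has more than $3k$ vertices outside $I_s\cup I_t$, then these vertices form a spread set.

Second, let $G^\circ$ be the subgraph induced by one vertex of each twin class. It has no twins. A set that is spread in $G^\circ$ is also spread in $G$, since every other vertex of $G$ has a twin in $G^\circ$. Define $L_1$ and $L_2$ in $G^\circ$ as in Section~\ref{sec:deg}. Any $d$ distinct vertices of $G^\circ$ have at most one common neighbor in $L_2$, as there are no twins. They have at most $\tau$ common neighbors in $L_1$, since if they have any, then one of the $d$ vertices is light. So Lemma~\ref{lem:find}, applied in $G^\circ$, finds a spread set unless both $L_1\setminus(I_s\cup I_t)$ and $L_2\setminus(I_s\cup I_t)$ have fewer than $(\tau+2)(3k)^d$ vertices.

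When neither rule applies, each class has at most $5k$ vertices, and $G^\circ$ has $\Oh(k^d)$ vertices and edges by Proposition~\ref{prop:count}. We store $G^\circ$, the size of each class, the sizes of its intersections with $I_s$, $I_t$, and $I_s\cap I_t$, and the value $\ell$, capped as before.
\qed
\end{proof}

Finally, we show that the saving in Theorem~\ref{thm:deg} is not available for distances. The first step of the proof adapts the compositions of~\cite{DM12,DvM14} for problems on hypergraphs.

\begin{theorem}\label{thm:short-lb}
Let $d\ge2$ and $\varepsilon>0$. Unless \collapse, \SISR\ on $d$-degenerate graphs has no compression into $\Oh(k^{d-\varepsilon})$ bits.
\end{theorem}

\begin{proof}
We compose $T$ instances of {\sc Clique}. After adding universal and isolated vertices, they all have the same vertex set $V$ and ask for a clique of the same size $\kappa_0$, where $2\le\kappa_0\le|V|$. Let $q=\lceil T^{1/d}\rceil$ and index the graphs as $G_x$, $x\in[q]^d$, with repetitions.

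{\em A hypergraph.} Let $U=[d]\times[\kappa_0]\times[q]\times V$. Two elements $(c,j,\xi,v)$ and $(c',j',\xi',v')$ are {\em compatible} if $(c,j)\ne(c',j')$, if $c=c'$ implies $\xi=\xi'$, and if $j=j'$ implies $v=v'$. The hyperedges are the sets of $d$ pairwise compatible elements, with one exception: we omit $\{(c,j_c,x_c,v_c):c\in[d]\}$ if $j_1\ne j_2$ and $v_1v_2\notin E(G_{(x_1,\ldots,x_d)})$.

Let $\kappa=d\kappa_0$. A {\em hyperclique} is a set of $\kappa$ elements all of whose $d$-subsets are hyperedges. The sets of $\kappa$ pairwise compatible elements are those of the form $\{(c,j,x_c,v_j):c\in[d],j\in[\kappa_0]\}$. Such a set is a hyperclique exactly when $v_1,\ldots,v_{\kappa_0}$ are pairwise adjacent in $G_x$. So a hyperclique exists if and only if one of the instances is a yes-instance.

{\em The instance.} Let $m=\binom{\kappa}{d}+1$. The graph $G$ consists of:
\begin{itemize}
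\item the independent set $U$;
\item for each hyperedge, a {\em parking vertex} adjacent to its $d$ elements;
\item $\kappa$ further parking vertices, which are isolated;
\item a {\em lock}, formed by vertices $y_1,\ldots,y_m,z_1,\ldots,z_m$ and a path $y_i,p_{ij},p'_{ij},z_j$ for all $i,j\in[m]$.
\end{itemize}
This graph is $d$-degenerate. Let $I_s$ consist of $U$, all $y_i$, and all $p'_{ij}$. Let $I_t$ consist of $U$, all $z_j$, and all $p_{ij}$. Put $\ell=(m^2+m)+(m-1)+2\kappa$. We have $k=|U|+m^2+m\le T^{1/d}|V|^{\Oh(1)}$, so by Proposition~\ref{prop:comp} it remains to show that $\dist_G(I_s,I_t)\le\ell$ if and only if a hyperclique exists.

Given a hyperclique, move its $\kappa$ tokens to the isolated vertices. This frees $m-1$ parking vertices, to which we move the tokens on $y_1,\ldots,y_{m-1}$. Jump from $p'_{ij}$ to $p_{ij}$ for all $i<m$ and all $j$. Then jump from $p'_{m1}$ to $z_1$, from $y_m$ to $p_{m1}$, and from $p'_{mj}$ to $p_{mj}$ for $j\ge2$. Move the $m-1$ parked lock tokens to $z_2,\ldots,z_m$, and return the other $\kappa$ tokens to $U$. This takes $\ell$ jumps.

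Conversely, take a sequence of at most $\ell$ jumps, and consider the first set in which some $z_j$ is occupied. For each occupied $y_i$, both $p_{ij}$ and $p'_{ij}$ are empty, so the lock holds at most $m^2+1$ tokens. Let $F$ be the set of empty vertices of $U$ at this moment, and let $f=|F|$. At least $f+m-1$ parking vertices are occupied. Each of them is the destination of some jump. So is each vertex of $F$, and each of the $m^2+m$ vertices of $I_t\setminus I_s$. Hence $(f+m-1)+f+(m^2+m)\le\ell$, which gives $f\le\kappa$.

Let $e(F)$ be the number of hyperedges contained in $F$. At most $\kappa+e(F)$ parking vertices can be occupied, so
\[
\binom{f}{d}\ge e(F)\ge\binom{\kappa}{d}-(\kappa-f).
\]
Recall that $2\le d\le\kappa-2$. The inequality fails for $f<d$, because $\binom{\kappa}{d}>\kappa$. It fails for $d\le f<\kappa$, because $\binom{\kappa}{d}-\binom{f}{d}\ge\binom{\kappa-1}{d-1}\ge\kappa-1>\kappa-f$. So $f=\kappa$ and $e(F)=\binom{\kappa}{d}$, that is, $F$ is a hyperclique.
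\qed
\end{proof}

\end{document}
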